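\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}[1]{\overline{#1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stanley's conjecture for trees with small branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked whether a tree $T$ is determined by its chromatic symmetric function $X_T$. Loehr and Warrington answered the rooted version of this question using Eisenstein's Criterion. We carry their method over to unrooted trees and prove two main theorems. First, every tree is determined by $X_T$ together with the \emph{sum} of the rooted chromatic polynomials of its largest branches at the centroid. Second, $X_T$ alone suffices when these branches are small enough. In particular, Stanley's conjecture holds for every $n$-vertex tree having a vertex whose deletion leaves components with at most $\sqrt n-1$ vertices. There is no other condition on the components, and any number of them may have the same order. Branches of linear size are allowed if they have boundedly many leaves, if they fall into boundedly many isomorphism classes, or if they differ only in how their large pieces are assembled. The general conjecture remains open.
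\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stanley's Conjecture and Its Rooted Analogue}

The chromatic symmetric function $X_G$ of a graph $G$ counts proper colorings according to how often each color is used. When he introduced it, Stanley~\cite{stanley} asked whether it distinguishes trees. We say that a tree $T$ is \emph{determined} if every tree $T'$ with $X_{T'}=X_T$ is isomorphic to $T$. Stanley's conjecture asserts that all trees are determined.

For a rooted tree $B$, Loehr and Warrington~\cite{LW} studied the polynomial $X_0(B)$, which counts only the proper colorings that give the root color $0$. This polynomial factors over the branches at the root. Eisenstein's Criterion shows that the factors are irreducible, and it follows that $X_0$ distinguishes rooted trees. They also showed that Stanley's conjecture is equivalent to recovering the multiset of all rooted polynomials of $T$ from $X_T$.

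The natural root for an unrooted tree is its centroid. However, $X_T$ directly reveals only the leading coefficients of the rooted polynomial there, and a truncated product cannot be factored. The difficulty is sharpest when many branches have the same order. The available coefficients then give only some of the power sums of the unknown factors. As in the Prouhet--Tarry--Escott problem, different multisets can share those power sums. This paper shows that the factors need not be found one at a time: their sum is enough.

\subsection{Main Results}

A \emph{branch} of $T$ at a vertex $v$ is a component of $T-v$, rooted at the neighbor of $v$. The \emph{order} $|B|$ of a tree $B$ is its number of vertices. By Jordan's theorem, an $n$-vertex tree has exactly one of the following: a vertex whose branches all have order less than $n/2$ (the \emph{centroid}), or an edge splitting the tree into two rooted halves of order $n/2$. The \emph{largest branches} of $T$ are the branches of maximum order at the centroid in the first case, and the two halves in the second.

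\begin{theorem}\label{thm:sum}
Let $T$ and $T'$ be trees with largest branches $B_1,\ldots,B_m$ and $B'_1,\ldots,B'_{m'}$. If $X_T=X_{T'}$ and $\sum_iX_0(B_i)=\sum_iX_0(B_i')$, then $T\cong T'$.
\end{theorem}

For a vertex $u$ of a rooted tree $B$, let $B_u$ be the rooted tree formed by $u$ and its descendants. A \emph{leaf} of $B$ is a vertex with no children. Let $B^{<s}$ be the rooted forest induced on the vertices $u$ with $|B_u|<s$.

\begin{theorem}\label{thm:main}
Let $v$ be a vertex of a tree $T$ with $n\geq 2$ vertices. Let $k$ be the maximum order of a branch at $v$, and let $B_1,\ldots,B_m$ be the branches of order $k$. Then $T$ is determined if any one of the following holds.
\begin{enumerate}
\item[(a)] Each $B_i$ has at most $\ell$ leaves, and $n>(\ell+4)k$.
\item[(b)] For some integer $s$ with $1\leq s\leq k/2$, the rooted forests $B_1^{<s},\ldots,B_m^{<s}$ are isomorphic and $n>(\lfloor k/s\rfloor+2)k$.
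\item[(c)] The $B_i$ fall into at most $r$ isomorphism classes, and $n>(4r+1)k$.
\item[(d)] The branches of order less than $k$ contain at least $2k$ vertices in total.
\end{enumerate}
\end{theorem}

The forests in (b) are empty when $s=1$. This gives a statement that depends only on the size of the branches.

\begin{corollary}\label{cor:sqrt}
If an $n$-vertex tree has a vertex at which every branch has order at most $\sqrt n-1$, then the tree is determined.
\end{corollary}

Conditions (a)--(c) allow all branches to have the same order, and they are the substance of Theorem~\ref{thm:main}. Condition (d) is elementary. We include it because it shows that a tree with small branches can fail to be determined only if its largest branches cover almost all of it.

\subsection{Earlier Work}

The conjecture has been checked through $29$ vertices~\cite{HJ}. It is known for spiders~\cite{MMW}, caterpillars~\cite{AZ,LS}, trees with two vertices of degree at least three~\cite{WYZ}, and trees of diameter at most five~\cite{GOT}. It is also known for proper trees with suitable distinctness conditions on their leaf components~\cite{GOT,Zeng}. Orellana and Tomba~\cite{OT} recently reduced the conjecture to proper trees. The classes just listed restrict the shape of the whole tree or forbid certain repetitions. Corollary~\ref{cor:sqrt} allows arbitrary rooted trees as branches, so it includes trees of every diameter with any pattern of repetition.

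Several of our tools come from earlier papers. Orellana and Scott~\cite{OS} used the centroid and the coefficients with few parts. Aliste-Prieto, de Mier, and Zamora~\cite{ADZ17} connected trees having many branches of equal order to the Prouhet--Tarry--Escott problem, and showed that the family they constructed is determined. They later introduced the rooted $U$-polynomial~\cite{ADZ21}, which is equivalent for trees to $X_0$ and to Pawlowski's pointed function~\cite{Paw}. Our specialization $\ov D$ below is a form of the subtree polynomial of Chaudhary and Gordon~\cite{CG}, which Martin, Morin, and Wagner~\cite{MMW} recovered from $X_T$. Lemma~\ref{lem:eisen} is a version of the rooted theorems in~\cite{CG,LW}. The new ingredients are Propositions~\ref{prop:key} and~\ref{prop:moments} and the interpolation arguments that join them.

\subsection{Outline of Paper}

Section~\ref{sec:defs} sets up the rooted polynomials and a two-variable specialization. Section~\ref{sec:sum} proves Theorem~\ref{thm:sum}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:sqrt}. Section~\ref{sec:limits} describes what is left open.

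\section{Definitions and Background}\label{sec:defs}

\subsection{Polynomials for Trees and Rooted Trees}

Let $\Lambda=\Q[x_1,x_2,\ldots]$, and let $\mm$ be the ideal generated by all the $x_j$. The $U$-polynomial~\cite{NW} of a forest $G$ is
\[
U(G)=\sum_{A\subseteq E(G)}\ \prod_{C}x_{|C|},
\]
where $C$ runs over the components of $(V(G),A)$. It is multiplicative over components. Stanley's power-sum expansion~\cite[Theorem 2.5]{stanley} says that $X_T=(-1)^{|T|}\,U(T)|_{x_j=-p_j}$ for a tree $T$. So $X_T=X_{T'}$ if and only if $U(T)=U(T')$.

A \emph{subtree} is a nonempty connected subgraph. For a rooted tree $B$, define elements of $\Lambda[z]$ by
\[
R(B)=\sum_{S\ni\,\mathrm{root}}z^{|S|}\,U(B-S),\qquad f(B)=R(B)+U(B),
\]
where $S$ runs over the subtrees containing the root. Thus $R(B)$ is the rooted $U$-polynomial. By the power-sum formula of~\cite{LW}, $X_0(B)$ is obtained from $(-1)^{|B|-1}R(B)$ by setting $x_j=-p_j$ and taking $z$ to be the variable of color $0$. In particular, a linear relation among the $X_0(B)$ for trees of one order is equivalent to the same relation among the $R(B)$.

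Each edge at the root is either kept or deleted, so
\begin{equation}\label{eq:rec}
R(B)=z\prod_C f(C),
\end{equation}
where $C$ runs over the branches at the root. The following facts are immediate from the definitions.
\begin{itemize}
\item The polynomial $f(B)$ is monic of degree $|B|$ in $z$, and its other coefficients lie in $\mm$.
\item The difference $f(B)-x_{|B|}$ involves no $x_j$ with $j\geq|B|$.
\item We have $U(B)=f(B)|_{z=0}$. Also, $U(B)$ is obtained from $R(B)$ by replacing each $z^j$ by $x_j$.
\end{itemize}

We also need a polynomial that does not depend on a root. Differentiating $U(T)$ marks one component, so for any tree $T$,
\begin{equation}\label{eq:D}
D(T):=\sum_{j\geq1}z^j\,\frac{\partial U(T)}{\partial x_j}=\sum_S z^{|S|}\,U(T-S),
\end{equation}
where $S$ now runs over all subtrees. Clearly $U(T)$ determines $D(T)$. Root $T$ at any vertex $v$, and sort the subtrees by their vertex $u$ closest to $v$. This gives
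\begin{equation}\label{eq:Droot}
D(T)=R(T)+\sum_{u\neq v}R(T_u)\,U(T-T_u).
\end{equation}

\subsection{A Two-Variable Specialization}

Let $g\mapsto\ov g$ be the ring homomorphism $\Lambda[z]\to\Q[y,z]$ that fixes $z$ and sends $x_j$ to $y(1-y)^{j-1}$. It maps $\mm$ into the ideal $(y)$. Deleting $a$ edges from an $n$-vertex tree $T$ leaves $a+1$ components, so
\begin{equation}\label{eq:uniform}
\ov U(T)=\sum_a\binom{n-1}{a}y^{a+1}(1-y)^{n-1-a}=y.
\end{equation}
The point is that this value is the same for every tree. In particular, $\ov f(B)=\ov R(B)+y$.

\begin{lemma}\label{lem:eisen}
A product $\prod_i\ov f(C_i)$ determines the multiset of isomorphism classes of the rooted trees $C_i$.
\end{lemma}
\begin{proof}
Each $\ov f(C)$ is monic in $z$, is congruent to $z^{|C|}$ modulo $y$, and has constant term $y$. By Eisenstein's Criterion at the prime $y$, it is irreducible in $\Q[y,z]$. So the product determines the multiset of polynomials $\ov f(C_i)$. By~\eqref{eq:rec}, $(\ov f(C)-y)/z$ is the corresponding product for the branches of $C$. Induction on the total order finishes the proof.
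\end{proof}

\begin{lemma}\label{lem:leaves}
Let $B$ be a rooted tree with $\ell$ leaves. Then $\ov f(B)$ has nonnegative coefficients, and $y^j$ occurs in it if and only if $0\leq j\leq\ell$. Moreover, $\deg_y\ov D(B)\leq\ell+1$.
\end{lemma}
\begin{proof}
If $|B|=1$, then $\ov f(B)=z+y$ and $\ov D(B)=z$. Assume $|B|>1$. By~\eqref{eq:uniform}, $\ov R(B)$ is the sum of $z^{|S|}y^{b(S)}$ over the subtrees $S$ containing the root, where $b(S)$ counts the components of $B-S$. Each of these components contains a leaf, so $b(S)\leq\ell$. Removing $j$ leaves from $B$ gives a subtree with $b(S)=j$. This proves the claims about $\ov f(B)$. For an arbitrary subtree $S$, at most one component of $B-S$ contains the root, and every other component contains a leaf. The last claim now follows from~\eqref{eq:D}.
\end{proof}

\section{The Sum of the Largest Branches}\label{sec:sum}

\subsection{Two Consequences of $X_T=X_{T'}$}

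Suppose $U(T)=U(T')$ and $n=|T|\geq2$. For $j\leq n/2$, the coefficient of $x_jx_{n-j}$ in $U(T)$ counts the edges that split $T$ into parts of orders $j$ and $n-j$. Hence $T$ and $T'$ have the same number $m$ of largest branches, and these have the same order $k$. We denote them by $B_1,\ldots,B_m$ and $B'_1,\ldots,B'_m$.

Except where stated otherwise, we assume $k<n/2$ and root both trees at their centroids. Let $H$ be the product of $f(C)$ over the branches $C$ at the centroid of $T$ that have order less than $k$. Put
\[
P=H\prod_{i=1}^mf(B_i),\qquad \rho=\sum_{i=1}^m\bigl(f(B_i)-x_k\bigr).
\]
Define $H'$, $P'$, and $\rho'$ in the same way for $T'$. Then $R(T)=zP$. The polynomials $H$ and $H'$ are monic in $z$ of degree $n-1-mk$, while $\rho$ and $\rho'$ have degree $k$ in $z$ with leading coefficient $m$.

The first consequence is the truncation mentioned in the introduction.

\begin{prop}\label{prop:trunc}
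Each of $P-P'$, $H-H'$, and $H\rho-H'\rho'$ has degree less than $k$ in $z$.
\end{prop}
\begin{proof}
Every term of the sum in~\eqref{eq:Droot} has degree at most $k$ in $z$. Since $D(T)=D(T')$, the difference $R(T)-R(T')=z(P-P')$ has degree at most $k$. Neither $H$ nor $f(B_i)-x_k$ involves $x_k$. So the other two polynomials are the coefficients of $x_k^m$ and $x_k^{m-1}$ in $P-P'$.
\end{proof}

The second consequence concerns the coefficients lost in the truncation. After specializing, the correction to the product in~\eqref{eq:Droot} becomes a \emph{sum} over the branches.

\begin{prop}\label{prop:additive}
For any rooted tree $T$,
\begin{equation}\label{eq:additive}
\ov D(T)=z\prod_C\ov f(C)+\sum_C\Bigl(\ov D(C)-(1-y)\ov R(C)\Bigr),
\end{equation}
where $C$ runs over the branches at the root.
\end{prop}
\begin{proof}
Let $v$ be the root. Equations~\eqref{eq:Droot} and~\eqref{eq:uniform} give $\ov D(T)=\ov R(T)+y\sum_{u\neq v}\ov R(T_u)$. Applying the same formula to a branch $C$ gives
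\[
y\sum_{u\in C}\ov R(T_u)=y\ov R(C)+\ov D(C)-\ov R(C).
\]
Sum over $C$ and use~\eqref{eq:rec}.
\end{proof}

\begin{example}
Let $T$ be the three-vertex path, rooted at its middle vertex. Listing its six subtrees gives $\ov D(T)=z^3+2yz^2+(y^2+2y)z$. Each branch is a single vertex, with $\ov f=z+y$ and $\ov D=\ov R=z$. So the right side of~\eqref{eq:additive} is $z(z+y)^2+2yz$, as required.
\end{example}

\subsection{Proof of Theorem~\ref{thm:sum}}

We first prove a form of the theorem with a weaker hypothesis, which is needed for Theorem~\ref{thm:main}(a).

\begin{prop}\label{prop:key}
Suppose that $U(T)=U(T')$, that $k\leq n/2$, and that
\begin{equation}\label{eq:hyp}
\sum_{i=1}^m\ov f(B_i)=\sum_{i=1}^m\ov f(B'_i),\qquad
\sum_{i=1}^m\ov D(B_i)=\sum_{i=1}^m\ov D(B'_i).
\end{equation}
Then $T\cong T'$. The hypothesis~\eqref{eq:hyp} holds whenever $\sum_if(B_i)=\sum_if(B'_i)$.
\end{prop}
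\begin{proof}
Since $\ov R=\ov f-y$, the hypothesis also gives $\sum_i\ov R(B_i)=\sum_i\ov R(B_i')$.

Suppose first that $k<n/2$. We have $\ov\rho=\ov{\rho'}$, and this polynomial has degree $k$ in $z$. By Proposition~\ref{prop:trunc}, $(\ov H-\ov{H'})\ov\rho$ has degree less than $k$. Therefore $\ov H=\ov{H'}$. By Lemma~\ref{lem:eisen}, $T$ and $T'$ have the same multiset of branches of order less than $k$.

Now compare~\eqref{eq:additive} for the two trees. The left sides agree. In the sums on the right, the smaller branches contribute equally because they are the same, and the largest branches contribute equally by hypothesis. So the two products agree. Lemma~\ref{lem:eisen} shows that $T$ and $T'$ have the same multiset of branches, and hence $T\cong T'$.

Suppose next that $k=n/2$, so $m=2$. Subtrees containing the middle edge contribute $\ov R(B_1)\ov R(B_2)$ to $\ov D(T)$. Every other subtree lies in one half. Sorting these by their vertex closest to the middle edge, as in the proof of Proposition~\ref{prop:additive}, gives
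\begin{align*}
\ov D(T)&=\ov R(B_1)\ov R(B_2)+\sum_{i=1}^2\Bigl(\ov D(B_i)-(1-y)\ov R(B_i)\Bigr)\\
&=\ov f(B_1)\ov f(B_2)-y^2+\sum_{i=1}^2\Bigl(\ov D(B_i)-\ov R(B_i)\Bigr).
\end{align*}
So $\ov f(B_1)\ov f(B_2)=\ov f(B_1')\ov f(B_2')$, and Lemma~\ref{lem:eisen} again gives $T\cong T'$.

Finally, assume $\sum_if(B_i)=\sum_if(B'_i)$. Setting $z=0$ gives $\sum_iU(B_i)=\sum_iU(B_i')$. The operator in~\eqref{eq:D} is linear, so $\sum_iD(B_i)=\sum_iD(B_i')$. Specializing gives~\eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Since $X_T=X_{T'}$, we have $m=m'$ and all the largest branches have the same order. The second hypothesis then gives $\sum_iR(B_i)=\sum_iR(B_i')$. Replacing $z^j$ by $x_j$ gives $\sum_iU(B_i)=\sum_iU(B_i')$. Adding the two equations gives $\sum_if(B_i)=\sum_if(B'_i)$, so Proposition~\ref{prop:key} applies.
\end{proof}

\section{Trees with Small Branches}\label{sec:main}

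Each condition in Theorem~\ref{thm:main} implies $n>3k$, so $v$ is the centroid of $T$. Throughout this section, $T'$ is an arbitrary tree with $X_{T'}=X_T$, and we keep the notation of Section~\ref{sec:sum}. Nothing is assumed about the shapes of the $B_i'$.

\subsection{Power Sums of Reciprocals}

For a rooted tree $B$, let $F(B)=t^{|B|}f(B)|_{z=1/t}$. This is a polynomial in $t$ of degree $|B|$ that lies in $1+t\mm[t]$. So it has an inverse $G(B)\in1+t\mm[[t]]$. For any function $\phi$ on rooted trees, write
\[
\langle\phi\rangle=\sum_{i=1}^m\phi(B_i)-\sum_{i=1}^m\phi(B_i').
\]
Note that $\langle1\rangle=0$. Since $F$ has degree $k$ in $t$ on the largest branches,
\begin{equation}\label{eq:goal}
\langle F\rangle\equiv0\pmod{t^{k+1}}\quad\text{implies}\quad\langle f\rangle=0.
\end{equation}
By Proposition~\ref{prop:key}, we would therefore like to show that $\langle G^{-1}\rangle$ vanishes to this order. What $X_T$ provides is information on the positive powers of $G$.

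\begin{prop}\label{prop:moments}
For every $a\geq0$, we have $\langle G^a\rangle\equiv0\pmod{t^{\,n-(a+1)k}}$ whenever the exponent is positive. In particular, put $L=\lfloor(n-1)/k\rfloor-2$. Then
\begin{equation}\label{eq:L}
\langle Q(G)\rangle\equiv0\pmod{t^{k+1}}
\end{equation}
for every polynomial $Q$ of degree at most $L$ with coefficients in $\Lambda[[t]]$.
\end{prop}
\begin{proof}
The case $a=0$ is clear. The polynomials $P$ and $P'$ are monic of degree $n-1$, and $P-P'$ has degree less than $k$. So $\prod_CF(C)\equiv\prod_{C'}F(C')$ modulo $t^{n-k}$, where $C$ and $C'$ run over all branches at the two centroids. Taking logarithms,
\[
\sum_C\log F(C)-\sum_{C'}\log F(C')\equiv0\pmod{t^{n-k}}.
\]
We have $\partial F(C)/\partial x_k=t^k$ if $|C|=k$, and this derivative is zero if $|C|<k$. Differentiating $a$ times with respect to $x_k$ gives
\[
(-1)^{a-1}(a-1)!\;t^{ak}\,\langle G^a\rangle\equiv0\pmod{t^{n-k}}.
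\]
This proves the first claim. For $a\leq L$ we have $n-(a+1)k\geq k+1$, and~\eqref{eq:L} follows by linearity.
\end{proof}

To pass information from the $B_i$ to the unknown $B_i'$, we use positivity.

\begin{lemma}\label{lem:squares}
If $g_1,\ldots,g_m\in\Lambda[[t]]$ and $\sum_ig_i^2\equiv0\pmod{t^{2e-1}}$, then $g_i\equiv0\pmod{t^e}$ for all $i$.
\end{lemma}
\begin{proof}
Suppose the least power of $t$ occurring in any $g_i$ is $t^d$, with $d<e$. The coefficient of $t^{2d}$ in $\sum_ig_i^2$ is then a sum of squares of rational polynomials, not all zero. So it is nonzero. This is impossible, since $2d<2e-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In (a) and (b) we expand $F=1/G$ as a series in $G$. The first $L+1$ terms are controlled by~\eqref{eq:L}, and we show that the remaining terms do not matter.

\begin{proof}[Proof of (a)]
The hypothesis gives $L\geq\ell+2$. In the expansion $F=\sum_{a\geq0}(1-G)^a$, the terms with $a\leq L$ contribute zero to $\langle F\rangle$ modulo $t^{k+1}$, by~\eqref{eq:L}. The terms with $a>L$ have all their coefficients in $\mm^{L+1}$. Since $\langle F\rangle$ has degree at most $k$ in $t$, we conclude that
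\[
\langle f\rangle\in\mm^{L+1}[z].
\]
Setting $z=0$ gives $\langle U\rangle\in\mm^{L+1}$, and differentiating gives $\langle D\rangle\in\mm^L[z]$. After specializing,
\begin{equation}\label{eq:ydiv}
y^{L+1}\ \text{divides}\ \langle\ov f\rangle,\qquad y^L\ \text{divides}\ \langle\ov D\rangle.
\end{equation}

Suppose some $B_i'$ has more than $\ell$ leaves. By Lemma~\ref{lem:leaves}, $y^{\ell+1}$ occurs in $\sum_i\ov f(B_i')$ but not in $\sum_i\ov f(B_i)$. This contradicts~\eqref{eq:ydiv}, since $\ell+1\leq L$. So all the largest branches of both trees have at most $\ell$ leaves.

Lemma~\ref{lem:leaves} now shows that $\langle\ov f\rangle$ and $\langle\ov D\rangle$ have degree at most $\ell+1<L$ in $y$. By~\eqref{eq:ydiv}, both are zero. Proposition~\ref{prop:key} gives $T\cong T'$.
\end{proof}

\begin{proof}[Proof of (b)]
By~\eqref{eq:rec}, $F(B)=\prod_CF(C)+t^{|B|}U(B)$, where $C$ runs over the branches of $B$. Apply this repeatedly, dropping the last term whenever the tree involved has order at least $s$. We find that $F(B)$ is congruent modulo $t^s$ to the product of $F(C)$ over the components $C$ of $B^{<s}$.

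Put $F_1=F(B_1)$ and $\delta(B)=G(B)-G(B_1)$. By hypothesis, $\delta(B_i)\equiv0\pmod{t^s}$ for all $i$. Since $\lfloor k/s\rfloor\geq2$, we have $n-3k>k\geq2s$. So Proposition~\ref{prop:moments}, with $a\leq2$, gives
\[
\sum_i\delta(B_i')^2\equiv\sum_i\delta(B_i)^2\equiv0\pmod{t^{2s}}.
\]
By Lemma~\ref{lem:squares}, $\delta(B_i')\equiv0\pmod{t^s}$ for all $i$ as well.

On the largest branches of both trees, we expand
\[
F=\frac1{G(B_1)+\delta}=\sum_{a\geq0}(-1)^aF_1^{\,a+1}\delta^a.
\]
The terms with $a\leq L$ form a polynomial in $G$ of degree at most $L$, to which~\eqref{eq:L} applies. The hypothesis on $n$ gives $L\geq\lfloor k/s\rfloor$, so $(L+1)s>k$. Hence the terms with $a>L$ are divisible by $t^{k+1}$. Thus $\langle F\rangle\equiv0\pmod{t^{k+1}}$. By~\eqref{eq:goal} and Proposition~\ref{prop:key}, $T\cong T'$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $A_1,\ldots,A_r$ be largest branches of $T$ that represent all the isomorphism classes, with repetition if necessary. Put
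\[
\pi(B)=\prod_{j=1}^r\bigl(G(B)-G(A_j)\bigr).
\]
Then $\pi(B_i)=0$ for all $i$, and $\pi^2$ is a polynomial in $G$ of degree $2r$. Since $n-(2r+1)k>2rk$, Proposition~\ref{prop:moments} gives $\sum_i\pi(B_i')^2\equiv0\pmod{t^{2rk+1}}$.

By Lemma~\ref{lem:squares}, $t^{rk+1}$ divides $\pi(B_1')$. So one of its $r$ factors, say $G(B_1')-G(A_j)$, is divisible by $t^{k+1}$. Then $F(B_1')\equiv F(A_j)\pmod{t^{k+1}}$, which means $f(B_1')=f(A_j)$. This polynomial has degree $k$ in $z$ and divides $P-P'$. By Proposition~\ref{prop:trunc}, $P=P'$. Lemma~\ref{lem:eisen} gives $T\cong T'$.
\end{proof}

\begin{proof}[Proof of (d)]
By Proposition~\ref{prop:trunc},
\[
H'(\rho-\rho')=(H\rho-H'\rho')-(H-H')\rho
\]
has degree less than $2k$ in $z$. But $H'$ has degree $n-1-mk\geq2k$. So $\rho=\rho'$, that is, $\langle f\rangle=0$. Proposition~\ref{prop:key} gives $T\cong T'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
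Let $k\leq\sqrt n-1$ be the maximum order of a branch at the given vertex. If $k=1$, then the largest branches of $T$ and $T'$ are single vertices, and both trees are stars. If $k\geq2$, then
\[
(k+2)k\leq(\sqrt n+1)(\sqrt n-1)<n,
\]
so Theorem~\ref{thm:main}(b) applies with $s=1$.
\end{proof}

\section{What Remains of Stanley's Conjecture}\label{sec:limits}

Theorem~\ref{thm:sum} makes Stanley's conjecture equivalent to recovering the single polynomial $\sum_iX_0(B_i)$ from $X_T$. Theorem~\ref{thm:main} restricts where this can fail. Suppose an $n$-vertex tree is not determined, and it has $m$ largest branches of order $k<n/2$. Then all of the following hold.
\begin{itemize}
\item The branches are large: $k>\sqrt n-1$.
\item The largest branches cover most of the tree: $n\leq(m+2)k$.
\item Some largest branch has at least $n/k-4$ leaves.
\item The largest branches fall into at least $(n/k-1)/4$ isomorphism classes.
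\item For each integer $s$ with $1\leq s\leq k/2$ and $n>(\lfloor k/s\rfloor+2)k$, the forests $B_i^{<s}$ are not all isomorphic.
\end{itemize}

Two cases are left open. In the first, $k$ is small compared with $n$, but there are many largest branches that have many leaves and differ at small scales. In the second, $k$ is a substantial fraction of $n$. The next example shows that the truncated product alone cannot settle the second case.

\begin{example}
Let the root of $T$ have four branches: three single vertices and a three-vertex path rooted at one end. Let the root of $T'$ have three branches: a single vertex, a two-vertex path, and a three-vertex path rooted at its middle. Both trees have $n=7$, $k=3$, and $m=1$. Write $u=x_1^3+2x_1x_2+x_3$ for the $U$-polynomial of the three-vertex path. Then~\eqref{eq:rec} gives
\[
P-P'=u\,(z+x_1)(x_1z-x_2),
\]
which has degree less than $k$ in $z$. So these non-isomorphic trees satisfy the conclusion of Proposition~\ref{prop:trunc}. They have different degree sequences, so their chromatic symmetric functions differ~\cite{MMW}, but the difference is invisible in the leading coefficients at the centroid.
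\end{example}

\end{document}
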